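\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{property}[thm]{Property}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\A}{\mathcal{A}}

\title{A short proof of Beck's level set estimates for ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beck determined the shape of the superlevel sets of the Dirichlet ground state of a planar convex domain all the way up to the maximum, with constants independent of the domain. We give a short proof of this theorem. The proof also yields his Hessian bounds and his estimate for the quadratic Taylor polynomial. Its main step is one application of the maximum principle to a Wronskian. Apart from standard elliptic theory, we use only log concavity and the Payne--Stakgold gradient bound. In particular, the approximation theory of Jerison and Grieser--Jerison is not needed.
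\end{abstract}

\section{Introduction}

Let $\Om\subset\R^2$ be a bounded convex domain, and let $u$ be its ground state:
\[
\Delta u=-\la u \ \text{ and } \ u>0 \ \text{ in }\Om,\qquad u=0\ \text{ on }\pa\Om,\qquad \max u=1 .
\]
Since $u$ is log concave \cite{BL} and analytic, it has a single maximum point $(x^*,y^*)$, and the sets $\Om_t=\{u\geq t\}$ are convex. This note concerns their shape as $t\to1$. We rotate and dilate so that the minimal width of $\Om$ equals $1$ and is attained in the $y$-direction. Then
\[
\Om=\{(x,y): a<x<b,\ f_1(x)<y<f_2(x)\},\qquad \inf f_1=0,\quad \sup f_2=1,
\]
and the height $h=f_2-f_1$ is concave. The relevant horizontal scale was identified by Jerison \cite{Je}.

\begin{defn}
$L$ is the largest number such that $h\geq 1-L^{-2}$ on some interval of length $L$.
\end{defn}

For a long rectangle $L$ is the length, while for a long triangle it is comparable to the cube root of the length. The work of Jerison \cite{Je} and Grieser--Jerison \cite{GJ} shows that $\Om_t$ is comparable to an $L\times 1$ rectangle when $t$ stays away from $0$ and $1$. The main theorem of Beck's paper follows the level sets up to the maximum. To state it, put
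\[
R_\rho=\{(x,y): |x-x^*|\leq \rho L,\ |y-y^*|\leq \rho\}.
\]

\begin{thm}[{\cite[Theorem 1.2 and Proposition 3.4]{Be}}]\label{thm:level}
There is an absolute constant $C$ such that
\[
R_{\sqrt{\eps}/C}\subset\Om_{1-\eps}\subset R_{C\sqrt{\eps}}\qquad\text{for all } 0<\eps\leq\tfrac12 .
\]
Moreover, there is an absolute constant $\eps_0>0$ such that, in $\Om_{1-\eps_0}$ and for every unit vector $\nu=(\nu_1,\nu_2)$,
\[
C^{-1}\max\{L^{-2},\nu_2^2\}\leq-\pa_\nu^2u\leq C\max\{L^{-2},\nu_2^2\}.
\]
\end{thm}

His second theorem measures the error in the quadratic approximation at the maximum.

\begin{thm}[{\cite[Theorem 1.3]{Be}}]\label{thm:taylor}
Let $P$ be the Taylor polynomial of $u$ of degree two at $(x^*,y^*)$. There is an absolute constant $C$ such that, throughout $\Om$,
\[
|u(x,y)-P(x,y)|\leq C\max\{L^{-3}|x-x^*|^3,\ |y-y^*|^3\}.
\]
\end{thm}

We give a new proof of both theorems, with no regularity assumption on $\pa\Om$. The only earlier proof known to us is that of \cite{Be}. It starts from the estimates of \cite{Je,GJ}, which compare $\la$ and $u$ with the ground state of $-d^2/dx^2+\pi^2h^{-2}$, bound the higher Fourier modes of $u$ in $y$, and locate the maximum. It then treats $\eps\gtrsim L^{-3}$ by Fourier decomposition, and smaller $\eps$ by refined gradient bounds and a Harnack inequality for second derivatives. Further arguments extend the Hessian bounds to a whole level set and control the third derivatives. We use none of these results. Instead, one comparison argument gives an asymptotic formula for $u_{xx}$ together with the third derivative bounds, and both theorems then follow from Taylor's formula.

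Several of the ideas have earlier sources. Comparing $u$ with the lowest mode of a cross-section is the theme of \cite{Je,GJ}. Our lower bound \eqref{eq:eta} for the height of $\Om$ at the maximum is the counterpart of \cite[Lemma 3.17]{GJ}; we derive it from a differential inequality of the kind introduced by Carleman \cite{Ca}. The gradient bound of Payne and Stakgold \cite{PS} was used to keep the maximum away from the boundary by Magnanini and Poggesi \cite{MP}. Our Wronskian is, up to a factor, the classical Darboux transform in the $y$ variable (see \cite{Cr}).

For a fixed domain, the nondegeneracy of the maximum is classical \cite{CF}, and Andrews and Clutterbuck \cite{AC} proved that $-D^2\log u\geq\pi^2(\operatorname{diam}\Om)^{-2}I$. Stronger global concavity properties were found recently in \cite{CrF,QSW,LT}. The constants in these results involve the diameter, which can be as large as $L^3$, so they do not give the scale in Theorem \ref{thm:level}. The analogous question for the torsion function is studied in \cite{St,Be2}.

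Section \ref{sec:strategy} explains the method and lists what we use. Theorem \ref{thm:level} is proved in Section \ref{sec:level} and Theorem \ref{thm:taylor} in Section \ref{sec:taylor}.

\section{Strategy and ingredients}\label{sec:strategy}

Dilate $\Om$ so that $\la=1$. A horizontal strip with the same ground state energy has height $\pi$, and its ground state is $\cos y$. We show that $\Om$ contains a piece of such a strip, of length comparable to $L$, around the maximum. The gap between this piece and $\pa\Om$ is comparable to $L^{-2}$, and so $u$ is comparable to $L^{-2}$ on its two long sides. We then consider the Wronskian of $u$ and $\cos y$,
\[
Z=u_y\cos y+u\sin y .
\]
On the sides $y=\pm\frac\pi2$ it equals $\pm u$, while inside $Z_y=-u_{xx}\cos y$. It also solves an elliptic equation with no zeroth order term. The maximum principle therefore converts the values of $u$ on the two sides into the size and sign of $u_{xx}$.

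Below, $c$ and $C$ denote positive absolute constants which may change from line to line, and $O(\cdot)$ has an absolute implied constant. We extend $u$ by zero outside $\Om$. Besides the maximum principle, Harnack's inequality and interior regularity \cite{GT}, we quote two facts, valid for every bounded convex domain.

\begin{property}[Log concavity \cite{BL}]
The function $\log u$ is concave in $\Om$.
\end{property}

\begin{property}[Gradient bound \cite{PS}, {\cite[Corollary 5.1]{Sp}}]\label{pr:grad}
$|\nabla u|^2\leq\la(1-u^2)$ in $\Om$.
\end{property}

The second is usually stated for smooth convex domains, and passes to general ones by approximation. The definition of $L$ enters only through the following elementary lemma.

\begin{lem}\label{lem:L}
We have $\max h=1$, $L\geq1$ and $\pi\leq\sqrt\la\leq\pi+CL^{-2}$. For $K\geq1$, the interval $\{h\geq1-KL^{-2}\}$ has length at most $8KL$. In particular $b-a\leq8L^3$.
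\end{lem}

\begin{proof}
All widths of $\Om$ are at least $1$, so the convex set $\overline\Om-\overline\Om$ contains the unit disc. It therefore contains $(0,1)$, which means that $h(x_0)=1$ for some $x_0$. Also $b-a\geq1$, so $L\geq1$.

Since $\Om$ lies in a strip of width $1$, we have $\la\geq\pi^2$. If $L\geq2$, then $\Om$ contains a rectangle with sides $L$ and $1-2L^{-2}$, whence $\la\leq\pi^2+CL^{-2}$. If $L<2$ we only need $\la\leq C$. This holds because the chord $x=x_0$ and a point of $\overline\Om$ at horizontal distance $\frac12$ from it span a triangle containing a square of side $\frac13$.

Finally, contract the interval $\{h\geq1-KL^{-2}\}$ towards $x_0$ by the factor $1/(4K)$. By concavity $h\geq1-(2L)^{-2}$ on the image, so the image is shorter than $2L$ by the maximality of $L$. The choice $K=L^2$ bounds $b-a$.
\end{proof}

\noindent\textbf{Normalisation.} From now on we dilate $\Om$ by the factor $w=\sqrt\la$, keeping the names of all objects and the value of $L$. As $\pi\leq w\leq C$, this changes only the constants in the theorems. We also translate so that $x^*=0$ and $f_1(0)=-f_2(0)$. Now $\Delta u=-u$, the domain lies in a horizontal strip of width $w$, and
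\begin{equation}\label{eq:L}
h\leq w\leq\pi+CL^{-2},\qquad \big|\{h\geq w-KL^{-2}\}\big|\leq CKL\quad (K\geq1).
\end{equation}
Property \ref{pr:grad} says that $\theta=\arcsin u$, and hence also $u$, is $1$-Lipschitz on $\R^2$. In particular
\begin{equation}\label{eq:cos}
u(q)\geq\cos|q-(0,y^*)|\qquad\text{whenever } |q-(0,y^*)|\leq\tfrac\pi2 .
\end{equation}

\section{The level sets near the maximum}\label{sec:level}

Both theorems follow from one statement about the rescaled function $U(s,t)=u(Ls,y^*+t)$.

\begin{prop}\label{prop:U}
There are absolute constants $r,c,C>0$ such that $U>0$ and $|D^3U|\leq C$ on the disc $\{|p|\leq r\}$, and $cI\leq-D^2U(0)\leq CI$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:level}]
After decreasing $r$, we have $cI\leq-D^2U\leq CI$ on the whole disc. Since $U(0)=1$ and $\nabla U(0)=0$,
\[
c|p|^2\leq1-U(p)\leq C|p|^2\qquad\text{for }|p|\leq r .
\]
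If $|p|>r$ and $U(p)\geq1-\eps\geq\frac12$, then log concavity on the segment from $0$ to $p$ gives
\[
cr^2\leq-\log U\Big(\frac{rp}{|p|}\Big)\leq-\frac{r}{|p|}\log U(p)\leq\frac{2r\eps}{|p|},
\]
so $|p|\leq C\eps$. Hence $\{U\geq1-\eps\}$ lies between the discs of radii $c\sqrt\eps$ and $C\sqrt\eps$ about $0$, which is the first assertion. For a small absolute $\eps_0$, the set $\{U\geq1-\eps_0\}$ lies in $\{|p|\leq r\}$. There $-\pa_\nu^2u$ is comparable to $\nu_1^2L^{-2}+\nu_2^2$, and thus to $\max\{L^{-2},\nu_2^2\}$.
\end{proof}

It remains to prove Proposition \ref{prop:U}. In Sections \ref{sub:strip} and \ref{sub:large} we assume that $L\geq L_0$, where $L_0$ is a large absolute constant; in particular $w\leq4$. The case $L\leq L_0$ is treated in Section \ref{sub:small}. The next proposition provides the piece of strip described in Section \ref{sec:strategy}.

\begin{prop}\label{prop:strip}
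Let $L\geq L_0$. Then $|y^*|\leq CL^{-2}$, and there is $\ell$ with $cL\leq\ell\leq CL$ such that $\Om$ contains $S=[-2\ell,2\ell]\times[-\frac\pi2,\frac\pi2]$. The functions $g_\pm(x)=u(x,\pm\frac\pi2)$ satisfy
\[
cL^{-2}\leq g_\pm\leq CL^{-2},\qquad |g_\pm'|\leq CL^{-3}\qquad\text{on }[-2\ell,2\ell].
\]
\end{prop}

\subsection{Proof of Proposition \ref{prop:strip}}\label{sub:strip}

Put $\eta=h(0)-\pi$ and $N(x)=\big(\int u(x,y)^2\ud y\big)^{1/2}$. Note that $N\leq\sqrt w\leq2$. By \eqref{eq:cos} and \eqref{eq:L},
\[
0\leq\eta\leq CL^{-2},\qquad |y^*|\leq\eta/2,\qquad N(0)\geq\sqrt{\pi/2}>5/4 .
\]
Along the chord $x=0$, the function $\theta$ rises from $0$ to $\frac\pi2$ and returns to $0$, so $\int|\theta_y|\ud y\geq\pi$. Away from the maximum, $u_x^2\leq\theta_x^2\leq1-\theta_y^2\leq2(1-|\theta_y|)$. Since $NN'=\int uu_x\ud y$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:slope}
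N'(0)^2\leq\int u_x(0,y)^2\ud y\leq2(h(0)-\pi)=2\eta .
\end{equation}
Next, testing the equation against $\chi(x)u$ with $\chi$ smooth shows that $\frac12(N^2)''=\int(u_x^2+u_y^2-u^2)\ud y$ in the sense of distributions. The right side is bounded, so $N$ is locally $C^{1,1}$ in $(a,b)$. On each chord we have $\int u_x^2\ud y\geq (N')^2$ and $\int u_y^2\ud y\geq\pi^2h^{-2}N^2$. This gives Carleman's inequality
\begin{equation}\label{eq:carleman}
N''\geq(\pi^2h^{-2}-1)N\qquad\text{a.e. in }(a,b).
\end{equation}

\begin{lem}\label{lem:persist}
Let $\kappa>0$, and suppose that $h\leq\pi+\kappa^2$ on $[0,b)$. Then $N\geq1$ and $h\geq\pi-C\kappa^2$ on $[0,1/(16\kappa)]$. The same holds to the left of $0$.
\end{lem}

\begin{proof}
On $[0,b)$ we have $\pi^2h^{-2}-1\geq-\kappa^2$, so $N''\geq-2\kappa^2$. By \eqref{eq:slope}, $N(x)\geq\frac54-\sqrt2\kappa x-\kappa^2x^2$ there. Put $d=1/(32\kappa)$. As $N(b)=0$, it follows that $b>4d$ and that $N\geq1$ on $[0,4d]$.

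Let $m$ be the maximum of $h$ on $[2d,4d]$. If $m<\pi$, then \eqref{eq:carleman} gives $N''\geq(\pi-m)/\pi$ on this interval, and so
\[
2\geq N(2d)-2N(3d)+N(4d)\geq d^2(\pi-m)/\pi .
\]
In either case $m\geq\pi-C\kappa^2$. Since $h$ is concave and $h(0)\geq\pi$, we get $h\geq\pi-C\kappa^2$ on $[0,2d]$.
\end{proof}

We apply the lemma twice. First, by \eqref{eq:L}, it applies on both sides of $0$ with $\kappa=C/L$. So, for some absolute $c_1>0$,
\[
N\geq1\quad\text{and}\quad h\geq w-CL^{-2}\qquad\text{for }|x|\leq2c_1L .
\]
As $\Om$ lies in a strip of width $w$, both $f_1$ and $f_2$ oscillate by at most $CL^{-2}$ on this interval. By convexity they are $CL^{-3}$-Lipschitz for $|x|\leq c_1L$.

Second, by concavity, $h\leq h(0)$ on at least one side of $0$. If $\eta\leq\delta^2L^{-2}$ with $0<\delta\leq1$, the lemma applies on that side with $\kappa=\delta/L$. It gives $h\geq w-CL^{-2}$ on an interval of length $L/(16\delta)$, with $C$ independent of $\delta$. By \eqref{eq:L} this forces $\delta\geq c$. Therefore
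\begin{equation}\label{eq:eta}
\eta\geq cL^{-2}.
\end{equation}

Recall that $f_2(0)=-f_1(0)=(\pi+\eta)/2$, and put $\rho=\frac\pi2+\frac\eta4$. By \eqref{eq:eta} and the Lipschitz bound, we may choose $\ell$ to be a small absolute multiple of $L$, with $4\ell\leq c_1L$, so that
\[
\rho\leq f_2(x)\leq\tfrac\pi2+CL^{-2},\qquad \rho\leq-f_1(x)\leq\tfrac\pi2+CL^{-2}\qquad\text{for }|x|\leq4\ell .
\]
Thus $S\subset\Om$, and $g_\pm\leq CL^{-2}$ for $|x|\leq 4\ell$ because $u$ is $1$-Lipschitz.

The lower bound for $g_\pm$ is Hopf's lemma. For $|x|\leq3\ell$, the open disc of radius $\rho$ about $q_0=(x,0)$ lies in $\Om$. Since $N(x)\geq1$ and $h\leq4$, we have $u(x,y_1)\geq\frac12$ for some $y_1$, and $|y_1|\leq\frac\pi2+CL^{-2}-\frac12<\frac54$ by the Lipschitz bound on $u$. Harnack's inequality gives $u\geq c$ on $\{|q-q_0|\leq\frac54\}$. As $u$ is superharmonic, $u(q)\geq c\log(\rho/|q-q_0|)$ for $\frac54\leq|q-q_0|\leq\rho$. Hence $g_\pm(x)\geq c\eta\geq cL^{-2}$.

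The concave functions $\log g_\pm$ therefore oscillate by at most $C$ on $[-3\ell,3\ell]$. It follows that $|g_\pm'|\leq Cg_\pm/\ell\leq CL^{-3}$ on $[-2\ell,2\ell]$. \qed

\subsection{Proof of Proposition \ref{prop:U} for large $L$}\label{sub:large}

The Wronskian $Z=u_y\cos y+u\sin y$ is smooth on $S$, with $|Z|\leq1$ by Property \ref{pr:grad}. Using $u_{yy}+u=-u_{xx}$, we find
\begin{equation}\label{eq:Z}
Z(x,\pm\tfrac\pi2)=\pm g_\pm(x),\qquad Z_y=-u_{xx}\cos y,\qquad \Delta Z=2u_{xx}\sin y .
\end{equation}
So $\A Z=0$ inside $S$, where $\A=\Delta+2\tan y\,\pa_y$.

Fix $x_1$ with $|x_1|\leq\ell$. The solution of $\A Z_1=0$ which depends only on $y$ and agrees with $Z$ at $(x_1,\pm\frac\pi2)$ is
\[
Z_1(y)=\frac{g_+(x_1)-g_-(x_1)}2+\frac{g_+(x_1)+g_-(x_1)}\pi\,(y+\sin y\cos y).
\]
We compare $Z-Z_1$ with the barrier $B=(1+\cos y)\cosh\frac{x-x_1}2$, which satisfies
\[
\A B=\Big(\frac{1+\cos y}4-\frac{1+\sin^2y}{\cos y}\Big)\cosh\frac{x-x_1}2<0 .
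\]
On the horizontal sides of $S$ we have $|Z-Z_1|\leq CL^{-3}|x-x_1|$, by Proposition \ref{prop:strip}. On the vertical sides, $|Z-Z_1|\leq C$ and $B\geq\cosh(\ell/2)\geq cL^3$. Thus $CL^{-3}B\pm(Z-Z_1)\geq0$ on $\pa S$. These two functions are strict supersolutions of $\A$, so they have no interior minimum. Hence
\[
|Z-Z_1|\leq CL^{-3}B\qquad\text{in }S.
\]
The coefficients of $\A$ are smooth for $|y|\leq\frac54$, so interior estimates give
\begin{equation}\label{eq:key}
|\pa^\alpha(Z-Z_1)(x_1,y)|\leq CL^{-3}\qquad\text{for }|y|\leq1,\ |\alpha|\leq2 .
\end{equation}

We now read off the derivatives of $u$, using \eqref{eq:Z} and $Z_1'=\frac2\pi(g_+(x_1)+g_-(x_1))\cos^2y$. Taking $\pa^\alpha=\pa_y$, $\pa_y^2$, $\pa_x\pa_y$ and $\pa_x$ in turn, we obtain on $Q=[-\ell,\ell]\times[-1,1]$
\begin{gather}
u_{xx}=-\frac2\pi\big(g_+(x)+g_-(x)\big)\cos y+O(L^{-3}),\label{eq:uxx}\\
u_{xxy}=O(L^{-2}),\qquad u_{xxx}=O(L^{-3}),\qquad u_{xy}+u_x\tan y=O(L^{-3}).\label{eq:others}
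\end{gather}
By \eqref{eq:uxx} and Proposition \ref{prop:strip}, $cL^{-2}\leq-u_{xx}\leq CL^{-2}$ on $Q$. At the maximum we also have $u_{xy}=O(L^{-3})$ and $u_{yy}=-1-u_{xx}$. So at the origin
\[
c\leq-U_{ss}\leq C,\qquad U_{st}=O(L^{-2}),\qquad U_{tt}=-1+O(L^{-2}),
\]
which gives the bounds on $D^2U(0)$.

On each horizontal chord of $Q$, the bounds $0\leq u\leq1$ and $|u_{xx}|\leq CL^{-2}$ imply $u_x=O(L^{-1})$. By \eqref{eq:others} and the equation for $u$, the four derivatives
\[
U_{sss}=L^3u_{xxx},\quad U_{sst}=L^2u_{xxy},\quad U_{stt}=-L(u_x+u_{xxx}),\quad U_{ttt}=-u_y-u_{xxy}
\]
are therefore bounded for $|p|\leq r=\min\{\ell/L,\frac12\}$. \qed

\subsection{Proof of Proposition \ref{prop:U} for bounded $L$}\label{sub:small}

Let $L\leq L_0$. By \eqref{eq:cos}, $\Om$ contains the open disc of radius $\frac\pi2$ about the maximum, so interior estimates bound $D^2u$ and $D^3u$ on the concentric unit disc. It only remains to show that $-D^2u(0,y^*)\geq cI$. This is immediate from the bound of \cite{AC} quoted in the introduction, since the diameter is bounded by Lemma \ref{lem:L}. It also has the following direct proof.

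Suppose it fails. After rigid motions, we obtain ground states $u_n$ with eigenvalue $1$ and maximum at the origin, such that $\pa_x^2u_n(0)\to0$. They are $1$-Lipschitz and supported in a fixed disc, so a subsequence converges uniformly to a compactly supported, log concave function $v$ with $v(0)=1=\max v$. On the convex open set $\{v>0\}$ the convergence is locally smooth, $\Delta v=-v$, and $v$ is analytic.

Now $v_{xx}(0)=0$ and $D^2v(0)\leq0$, so $v_{xy}(0)=0$. Also $v_x\not\equiv0$, as $v$ has compact support. The Taylor series of $v_x$ at $0$ thus begins with a nonzero homogeneous polynomial $H$ of degree $k\geq2$, which is harmonic because $\Delta v_x=-v_x$. Since $y^k$ is not harmonic, $H_x\not\equiv0$. Being harmonic and zero at the origin, $H_x$ is positive along some ray. On that ray,
\[
vv_{xx}-v_x^2=H_x+O(|q|^k)>0
\]
for small $|q|>0$, contradicting the log concavity of $v$. \qed

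\section{The Taylor polynomial at the maximum}\label{sec:taylor}

\begin{proof}[Proof of Theorem \ref{thm:taylor}]
In the rescaled variables, $P$ becomes $\tilde P(p)=1+\frac12\,p\cdot D^2U(0)p$. For $|p|\leq r$, Proposition \ref{prop:U} and Taylor's formula give $|U-\tilde P|\leq C|p|^3$. For $|p|>r$ we have $|U-\tilde P|\leq1+C|p|^2\leq C|p|^3$. Returning to the variables $(x,y)$ proves the theorem.
\end{proof}

\begin{rem}
The mixed derivative estimate \cite[Proposition 4.1]{Be} also follows. It states that $\pa_x\pa_y\log u$ and its gradient are $O(L^{-3})$ in $\Om_{1-\eps_0}$. For $L\leq L_0$ this is an interior estimate. For $L\geq L_0$ we have $\Om_{1-\eps_0}\subset Q$, and the definition of $Z$ gives
\[
\pa_x\pa_y\log u=\frac{uZ_x-Zu_x}{u^2\cos y}.
\]
By Section \ref{sub:large}, the functions $Z_x$, $Z$ and $u_x$, together with their gradients, are $O(L^{-3})$, $O(L^{-2})$ and $O(L^{-1})$ respectively on $Q$. This proves the estimate.
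\end{rem}

\end{document}
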